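\documentclass[12pt]{amsart}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A short proof of optimal hypercontractivity for $\Z_3$]
{A short proof of optimal hypercontractivity for $\Z_3$ and biased Bernoulli random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cao, Fan, Han, Qiu and Wang expressed the optimal hypercontractive constant $r_{p,q}(\Z_3)$, for all $1<p<q<\infty$, through the {\it unique} solution of a system of two equations. Most of their proof concerns this uniqueness. We give a short and self-contained proof of their whole theorem. It rests on one fact: on a two-point space, the defect in the hypercontractive inequality has {\it at most three critical points}. Each solution of the system accounts for all three, and the sharp inequality and the uniqueness then follow together.

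The proof applies without change to every biased Bernoulli random variable. As a complement, we confirm the conjecture of the same authors that the optimal constant of a finite probability space depends only on its least atom.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results}
Give the cyclic group $\Z_n$ its uniform probability measure, and let $\chi(j)=e^{2\pi ij/n}$. For $r\in[0,1]$, let $T_r$ be the linear operator that multiplies $\chi^j$ by $r^{\min\{j,n-j\}}$, where $0\le j<n$. Exponents $1<p<q<\infty$ are fixed throughout. The optimal hypercontractive constant $r_{p,q}(\Z_n)$ is the largest $r_0\in[0,1]$ such that
\begin{equation}\label{eq-hyper}
\|T_rf\|_q\le\|f\|_p\quad\text{for all $0\le r\le r_0$ and all complex-valued $f$.}
\end{equation}
A non-constant $f$ giving equality at the optimal constant is called a {\it nontrivial critical extremizer}.

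The optimal constant is $\sqrt{(p-1)/(q-1)}$ whenever $n\ne3$:
\begin{itemize}
\item $n=2$: the two-point inequality of Bonami \cite{Bonami}, Beckner \cite{Beckner} and Gross \cite{Gross}.
\item $n=4$: Beckner, Janson and Jerison \cite{BJJ} in 1983.
\item $n\ge5$: Yao \cite{Yao} and Xie and Zhang \cite{XZ} in 2026, after partial results of Andersson \cite{Andersson} and of Junge, Palazuelos, Parcet and Perrin \cite{JPPP}.
\end{itemize}

For $\Z_3$ the constant is smaller. Its value for $p=2$ or $q=2$ comes from the work of Oleszkiewicz \cite{Ole} and Wolff \cite{Wolff}. The general case was settled by Cao, Fan, Han, Qiu and Wang, and our purpose is to give a short proof of their result.

\begin{theorem}[{\cite[Theorem 1.2]{CFHQW}}]\label{thm-main}
Let $1<p<q<\infty$. The system
\begin{equation}\label{eq-system}
\left\{
\begin{aligned}
&\frac{1}{1+2x}\Big(\frac{1+2x^p}{3}\Big)^{\frac1p}=\frac{1}{1+2y}\Big(\frac{1+2y^q}{3}\Big)^{\frac1q},\\
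&\frac{(1-x)(1-x^{p-1})}{1+2x^p}=\frac{(1-y)(1-y^{q-1})}{1+2y^q}
\end{aligned}
\right.
\end{equation}
has exactly one solution $(x,y)$ in $(0,1)^2$. For this solution,
\[
r_{p,q}(\Z_3)=\frac{(1+2x)(1-y)}{(1+2y)(1-x)},
\]
and $1+\frac{1-x}{1+2x}(\chi+\overline\chi)$ is a nontrivial critical extremizer.
\end{theorem}

In \cite{CFHQW}, uniqueness is obtained by showing that two plane curves cross only once. That argument takes a symmetrization, two blowups and a long chain of estimates, several of them aided by symbolic computation. Here we prove instead that {\it every} solution of \eqref{eq-system} gives the optimal constant and an extremizer. Uniqueness comes out of the same argument, and none of those estimates is needed.

\subsection{Biased Bernoulli random variables and finite probability spaces}
On $\Z_3$ we have
\[
T_rf=rf+(1-r)\E f .
\]
This formula makes sense for any probability measure $\mu$ of full support on a finite set, and we write $\sigma_{p,q}(\mu)$ for the corresponding optimal constant in \eqref{eq-hyper}. For the two-point space with masses $\lambda$ and $1-\lambda$, we write $\sigma_{p,q}(\lambda)$.

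Theorem~\ref{thm-main} will be reduced to the case $\lambda=1/3$ of the next statement. We keep $\lambda$ general, since this does not lengthen the proof.

\begin{theorem}\label{thm-biased}
Let $1<p<q<\infty$, $\lambda\in(0,1/2)$ and $k=(1-\lambda)/\lambda$. The system
\begin{equation}\label{eq-system-k}
\left\{
\begin{aligned}
&\frac{1}{1+kx}\Big(\frac{1+kx^p}{1+k}\Big)^{\frac1p}=\frac{1}{1+ky}\Big(\frac{1+ky^q}{1+k}\Big)^{\frac1q},\\
&\frac{(1-x)(1-x^{p-1})}{1+kx^p}=\frac{(1-y)(1-y^{q-1})}{1+ky^q}
\end{aligned}
\right.
\end{equation}
has exactly one solution $(x,y)$ in $(0,1)^2$, and
\[
\sigma_{p,q}(\lambda)=\frac{(1+kx)(1-y)}{(1+ky)(1-x)}.
\]
If $X$ equals $k$ on the atom of mass $\lambda$ and $-1$ on the other atom, then $1+\frac{1-x}{1+kx}X$ is a nontrivial critical extremizer.
\end{theorem}

The formula for $\sigma_{p,q}(\lambda)$ is \cite[Theorem 1.6]{CFHQW}. The proof of uniqueness for general $\lambda$ is left there to a separate unpublished document.

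Our last result is not needed for the two theorems above. It was conjectured in \cite[\S1.2]{CFHQW}, where the case $q=p/(p-1)$ is proved; the cases $p=2$ and $q=2$ are due to Wolff \cite{Wolff}.

\begin{theorem}\label{thm-atom}
Let $1<p<q<\infty$ and $\lambda\in(0,1/2)$. If every atom of $\mu$ has mass at least $\lambda$, then $\sigma_{p,q}(\mu)\ge\sigma_{p,q}(\lambda)$. Equality holds if some atom has mass $\lambda$. In particular, $\lambda\mapsto\sigma_{p,q}(\lambda)$ is non-decreasing on $(0,1/2]$.
\end{theorem}

\subsection{Outline of the proof of Theorem~\ref{thm-main}}
There are three steps. We indicate for each one what is taken from earlier work.

\subsubsection{Reducing to two points}
A maximizer of $\|T_rf\|_q/\|f\|_p$ satisfies a Lagrange equation, which allows it only two values. This is Wolff's argument \cite[Theorem 3.1]{Wolff}, and it is mentioned in \cite{CFHQW} as an alternative to the reduction used there. We include the few lines it takes.

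\subsubsection{Producing a solution}
On two points, the inequality \eqref{eq-hyper} says that a function $G(r,\cdot)$ of one real variable is non-negative. Solutions of the system correspond to double zeros of $G(r,\cdot)$ in $(0,1)$, and a third-order expansion shows that one exists. This step, including the change of variables, is a condensed form of the method of \cite[Lemma 3.1 and \S4]{CFHQW}.

\subsubsection{Optimality and uniqueness}
The origin is always a double zero of $G(r,\cdot)$. A second double zero produces, by Rolle's theorem, a third critical point. We show that there is never a fourth. Hence the graph has the shape of a letter W resting on the axis at the two double zeros, and the theorem can be read off from it.

For the {\it unbiased} two-point space, the critical points were counted by Yu \cite[Lemma 6]{Yu}, who followed an idea of Nair and Wang \cite{NW}. Our Proposition~\ref{prop-three} extends that computation to the biased case. The new observation is that this count settles optimality and uniqueness in Theorem~\ref{thm-main} at once.

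{\flushleft\bf Organization of the paper: }
Sections~\ref{sec-reduction} and~\ref{sec-system} contain the first two steps. Section~\ref{sec-proof} derives Theorems~\ref{thm-main} and~\ref{thm-biased} from the count of critical points, which is carried out in Section~\ref{sec-count}. Theorem~\ref{thm-atom} is proved in Section~\ref{sec-atom}. No proof relies on a cited result.

\section{Parameter reduction: from three points to two}\label{sec-reduction}

Two standard facts hold on every finite probability space. First, $|T_rf|\le T_r|f|$, so the norm $\|T_r\|_{p\to q}$ is attained at some $f\ge0$ with $\E f=1$. Second, $T_r$ is self-adjoint, so $\|T_r\|_{p\to q}=\|T_r\|_{q^*\to p^*}$, where $s^*=s/(s-1)$. If $p>2$, then $q^*<p^*<2$. Thus, when comparing these norms on two spaces, we may assume $p\le2$.

\begin{proposition}\label{prop-reduction}
We have $r_{p,q}(\Z_3)=\sigma_{p,q}(1/3)$.
\end{proposition}

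\begin{proof}
Identify the functions on the two-point space with masses $1/3$ and $2/3$ with the functions on $\Z_3$ satisfying $f(1)=f(2)$. It suffices to show, for $p\le 2$ and $0<r\le1$, that the norm $\|T_r\|_{p\to q}$ on $\Z_3$ is attained at such a function.

Take a maximizer $f\ge0$ with $\E f=1$. It maximizes the differentiable function $\|T_rf\|_q/\|f\|_p$ on all of $\mathbb{R}^3\setminus\{0\}$. The gradient therefore vanishes at $f$, which gives $T_r\big((T_rf)^{q-1}\big)=Cf^{p-1}$ for a constant $C$. With $C'=(1-r)\E (T_rf)^{q-1}$, every value $u$ of $f^{p-1}$ thus satisfies
\begin{equation}\label{eq-lagrange}
r\,\varphi(u)^{\frac{q-1}{p-1}}=Cu-C',\qquad\text{where}\quad\varphi(u)=\big(1-r+ru^{\frac1{p-1}}\big)^{p-1}.
\end{equation}
The function $\varphi$ is strictly increasing on $[0,\infty)$. It is convex by Minkowski's inequality, since $\frac1{p-1}\ge1$. As $\frac{q-1}{p-1}>1$, the left side of \eqref{eq-lagrange} is strictly convex, so the equation has at most two roots. Hence $f$ takes at most two values, and a translate of $f$ satisfies $f(1)=f(2)$.
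\end{proof}

\section{Solving the equation-system via the defect function}\label{sec-system}

From now on, $\lambda$, $k>1$ and $X$ are as in Theorem~\ref{thm-biased}. Note that
\[
\E X=0,\qquad \E X^2=k,\qquad \E X^3=k(k-1)>0.
\]
The non-negative functions of mean one on the two-point space are
\[
f_\rho=1+\rho X,\qquad \rho\in I:=[-1/k,1],
\]
and $T_rf_\rho=f_{r\rho}$. Put $L_s(\rho)=\log\|f_\rho\|_s$, and define the {\it defect function}
\[
G(r,\rho)=L_p(\rho)-L_q(r\rho),\qquad (r,\rho)\in[0,1]\times I.
\]
Then $\|T_r\|_{p\to q}\le1$ if and only if $G(r,\cdot)\ge0$ on $I$.

\subsection{The derivative of the defect function}
The ratio of the two values of $f_\rho$ is
\[
J(\rho)=\frac{1-\rho}{1+k\rho}.
\]
The map $J$ is a decreasing involution of $(-1/k,\infty)$ which exchanges $0$ and $1$.

\begin{lemma}\label{lem-formulas}
Let $s>1$ and $\rho\in(-1/k,1]$. Put $x=J(\rho)$ and $w=J(x^{s-1})$. Then $1+k\rho w>0$,
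\begin{equation}\label{eq-Lprime}
L_s'(\rho)=\frac{kw}{1+k\rho w},
\end{equation}
and
\begin{equation}\label{eq-in-x}
\|f_\rho\|_s=\frac{1+k}{1+kx}\Big(\frac{1+kx^s}{1+k}\Big)^{\frac1s},\qquad
\rho L_s'(\rho)=\frac{k}{1+k}\cdot\frac{(1-x)(1-x^{s-1})}{1+kx^s}.
\end{equation}
\end{lemma}

\begin{proof}
The pair of values of $f_\rho$ is $\frac{1+k}{1+kx}(1,x)$. This gives the formula for the norm, and shows that $f_\rho^{s-1}$ is a positive multiple of $f_w$. Hence
\[
L_s'(\rho)=\frac{\E[Xf_\rho^{s-1}]}{\E[f_\rho f_\rho^{s-1}]}=\frac{\E[Xf_w]}{\E[f_\rho f_w]}=\frac{kw}{1+k\rho w},
\]
with positive denominators. For the last formula, substitute $\rho=J(x)$ and $w=J(x^{s-1})$, and use $(1+kx)(1+kx^{s-1})+k(1-x)(1-x^{s-1})=(1+k)(1+kx^s)$.
\end{proof}

We record two consequences. By \eqref{eq-in-x}, $\rho L_q'(\rho)>0$ for $\rho\neq0$, and so
\begin{equation}\label{eq-monotone}
r\mapsto G(r,\rho)\ \text{ is strictly decreasing on $[0,1]$ for each $\rho\in I\setminus\{0\}$.}
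\end{equation}
Next, let $0<r<1$ and $\rho\in(-1/k,1]$, and put
\begin{equation}\label{eq-xy}
x=J(\rho),\qquad y=J(r\rho),\qquad w=J(x^{p-1}),\qquad v=J(y^{q-1}).
\end{equation}
Then \eqref{eq-Lprime} gives
\begin{equation}\label{eq-Gprime}
\partial_\rho G(r,\rho)=\frac{k\,(w-rv)}{(1+k\rho w)(1+kr\rho v)},
\end{equation}
where the denominator is positive. At $\rho=1$ we have $w=1>rv$, so
\begin{equation}\label{eq-endpoint}
\partial_\rho G(r,1)>0.
\end{equation}

\subsection{Solutions as double zeros}

\begin{definition*}
A {\it tangency pair} is a point $(r,\rho)\in(0,1)^2$ with $G(r,\rho)=\partial_\rho G(r,\rho)=0$.
\end{definition*}

\begin{lemma}\label{lem-bijection}
The formulas $\rho=J(x)$ and $r=J(y)/J(x)$ define a bijection from the solutions of \eqref{eq-system-k} in $(0,1)^2$ onto the tangency pairs.
\end{lemma}

\begin{proof}
The substitution $\rho=J(x)$, $\tau=J(y)$ is a bijection of $(0,1)^2$. By \eqref{eq-in-x}, it turns \eqref{eq-system-k} into
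\[
L_p(\rho)=L_q(\tau),\qquad \rho L_p'(\rho)=\tau L_q'(\tau).
\]
The first equation forces $\tau<\rho$, because $L_p(\rho)<L_q(\rho)$ and $L_q$ increases on $[0,1]$. With $r=\tau/\rho\in(0,1)$, the two equations read $G(r,\rho)=0$ and $\rho\,\partial_\rho G(r,\rho)=0$.
\end{proof}

\subsection{Existence of a solution}

\begin{proposition}\label{prop-existence}
There is at least one tangency pair.
\end{proposition}

\begin{proof}
The binomial series gives, as $\rho\to0$,
\[
L_s(\rho)=\tfrac k2(s-1)\rho^2+\tfrac{k(k-1)}6(s-1)(s-2)\rho^3+O(\rho^4).
\]
Hence $Q(r,\rho)=G(r,\rho)/\rho^2$ extends continuously to $[0,1]^2$, and
\[
Q(r,\rho)=\tfrac k2\big[p-1-(q-1)r^2\big]+\tfrac{k(k-1)}6\big[(p-1)(p-2)-(q-1)(q-2)r^3\big]\rho+O(\rho^2).
\]
At $r_1=\sqrt{(p-1)/(q-1)}$, the first bracket vanishes and the second equals
\[
-(p-1)(1-r_1)\big(1+(q-1)r_1\big)<0.
\]
So the continuous function $r\mapsto\min_{0\le\rho\le1}Q(r,\rho)$ is negative at $r_1$. It is positive at $0$, and therefore vanishes at some $r\in(0,r_1)$.

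For this $r$, we have $G(r,\cdot)\ge0$ on $[0,1]$, and $Q(r,\rho_0)=0$ for some $\rho_0\in[0,1]$. Here $\rho_0\ne0$ because $r<r_1$, and $\rho_0\ne1$ by \eqref{eq-endpoint}. Thus $G(r,\cdot)$ has an interior minimum at $\rho_0$ with value $0$, and $(r,\rho_0)$ is a tangency pair.
\end{proof}

\section{Proofs of Theorems~\ref{thm-main} and~\ref{thm-biased}}\label{sec-proof}

The one remaining ingredient is the following count, which we prove in \S\ref{sec-count}.

\begin{proposition}\label{prop-three}
Let $0<r<1$. Then $\partial_\rho G(r,\cdot)$ has at most three zeros in $(-1/k,1)$. If it has three, then its signs on the four complementary intervals are $-,+,-,+$, from left to right.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-biased}]
Let $(r,\rho_0)$ be {\it any} tangency pair. The function $G(r,\cdot)$ and its derivative vanish at $0$ and at $\rho_0$. By Rolle's theorem, the derivative also vanishes at some $\rho_1\in(0,\rho_0)$. By Proposition~\ref{prop-three}, $G(r,\cdot)$ decreases on $[-1/k,0]$, increases on $[0,\rho_1]$, decreases on $[\rho_1,\rho_0]$ and increases on $[\rho_0,1]$, strictly in each case. Hence
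\[
G(r,\cdot)\ge0\ \text{ on $I$, with equality only at $0$ and $\rho_0$.}
\]
By \eqref{eq-monotone}, $G(r',\cdot)\ge0$ on $I$ for $r'\le r$, while $G(r',\rho_0)<0$ for $r'>r$. Therefore $r=\sigma_{p,q}(\lambda)$, and $\rho_0$ is the only non-zero root of $G(\sigma_{p,q}(\lambda),\cdot)$.

So there is at most one tangency pair, and by Proposition~\ref{prop-existence} exactly one. By Lemma~\ref{lem-bijection}, the system \eqref{eq-system-k} has exactly one solution $(x,y)\in(0,1)^2$, and
\[
\sigma_{p,q}(\lambda)=\frac{J(y)}{J(x)}=\frac{(1+kx)(1-y)}{(1+ky)(1-x)},\qquad \rho_0=\frac{1-x}{1+kx}.
\]
Finally, $G(r,\rho_0)=0$ says that $f_{\rho_0}$ is a nontrivial critical extremizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take $\lambda=1/3$. Then $k=2$, the system \eqref{eq-system-k} is \eqref{eq-system}, and $X$ has the distribution of $\chi+\overline\chi$. Now apply Theorem~\ref{thm-biased} and Proposition~\ref{prop-reduction}.
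\end{proof}

\section{Counting the critical points: Proof of Proposition~\ref{prop-three}}\label{sec-count}

The operator $T_r$ acts on the ratio of the two values of a function by the M\"obius map
\[
M(t)=J(rJ(t))=\frac{c+dt}{a+bt},\qquad (a,b,c,d)=\big(1+kr,\ k(1-r),\ 1-r,\ k+r\big).
\]
The four coefficients are positive, and $ad-bc=(1+k)^2r>0$. In the notation \eqref{eq-xy}, we have $y=M(x)$, and $y$ decreases from $d/b$ to $c/a$ as $\rho$ runs through $(-1/k,1)$. Moreover,
\[
w-rv=J(x^{p-1})-J\big(M(y^{q-1})\big).
\]
Since $J$ is decreasing, \eqref{eq-Gprime} shows that $\partial_\rho G(r,\rho)$ has the sign of
\[
K(y):=\log\frac{M(y^{q-1})}{x^{p-1}}=\log\frac{c+dy^{q-1}}{a+by^{q-1}}-(p-1)\log\frac{ay-c}{d-by}.
\]
Differentiating on $(c/a,d/b)$, we get
\[
yK'(y)=(ad-bc)\Big(\frac{q-1}{A}-\frac{p-1}{B}\Big),
\]
where
\begin{align*}
A&=y^{1-q}(a+by^{q-1})(c+dy^{q-1})=ad+bc+bd\,y^{q-1}+ac\,y^{1-q},\\
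B&=y^{-1}(ay-c)(d-by)=ad+bc-ab\,y-cd\,y^{-1}.
\end{align*}
As functions of $\log y$, {\it $A$ is strictly convex and $B$ is strictly concave}. Hence $(p-1)A=(q-1)B$ at no more than two points; that is, $K'$ has at most two zeros.

By Rolle's theorem, $K$ has at most three zeros. If it has three, then each of the two open intervals between them contains a zero of $K'$, so $K'$ vanishes nowhere else. The zeros of $K$ are then simple, and $\partial_\rho G(r,\cdot)$ changes sign at each of its three zeros. Its last sign is $+$ by \eqref{eq-endpoint}. This proves Proposition~\ref{prop-three}, and with it Theorems~\ref{thm-main} and~\ref{thm-biased}. \qed

\begin{remark*}
The critical point equation $x^{p-1}=M(M(x)^{q-1})$ has the form of the fixed point equation for the two-step recursion of a two-spin system on a tree, where three solutions are a familiar feature. The link between such recursions and $p\to q$ norms appears in the work of Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV}.
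\end{remark*}

\section{Finite probability spaces: Proof of Theorem~\ref{thm-atom}}\label{sec-atom}

We use the classical interpolation method of Chebyshev and Markov for moment problems (see \cite{KS}). Suppose that all atoms of $\mu$ have mass at least $\lambda$. As explained in \S\ref{sec-reduction}, we may assume $p\le2$. Let $0<r<1$, and let $f\ge0$ be non-constant with $\E_\mu f=1$. To prove $\sigma_{p,q}(\mu)\ge\sigma_{p,q}(\lambda)$, it suffices to find $\rho\in(0,1]$ with
\begin{equation}\label{eq-compare}
\|f\|_p=\|f_\rho\|_p\qquad\text{and}\qquad\|T_rf\|_q\le\|T_rf_\rho\|_q .
\end{equation}

{\flushleft\bf Choice of $\rho$.}
Since $\max f\le1/\lambda=1+k$, we can write $\max f=1+k\tau$ with $\tau\in(0,1]$. Remove mass $\lambda$ from an atom where $f$ is maximal. The average of $f$ over the remaining mass is $1-\tau$, so Jensen's inequality gives $\|f\|_p\ge\|f_\tau\|_p$. Also $\|f\|_p^p\le(1+k)^{p-1}=\|f_1\|_p^p$. Hence $\|f\|_p=\|f_\rho\|_p$ for some $\rho\in[\tau,1]$. The values of $f_\rho$ are $\alpha=1-\rho$ and $\beta=1+k\rho$, and $0\le f\le\beta$.

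{\flushleft\bf Comparison.}
Choose $c_0,c_1,c_2$ so that the function
\[
\Phi(t)=c_0+c_1t+c_2t^p-(1-r+rt)^q,\qquad t\ge0,
\]
satisfies $\Phi(\alpha)=\Phi'(\alpha)=\Phi(\beta)=0$. This is possible because the linear system has determinant $\beta^p-\alpha^p-p\alpha^{p-1}(\beta-\alpha)>0$. Applying Rolle's theorem twice, we find $\xi\in(\alpha,\beta)$ with $\Phi''(\xi)=0$. Since $p\le2$ and $p<q$, the function
\[
t^{2-p}\,\Phi''(t)=p(p-1)c_2-q(q-1)r^2\Big(\frac{t}{1-r+rt}\Big)^{2-p}(1-r+rt)^{q-p}
\]
is decreasing on $(0,\infty)$. So $\Phi$ is convex on $[0,\xi]$ and concave on $[\xi,\beta]$. On the first interval $\Phi\ge0$, because its tangent at $\alpha$ is the zero function. On the second $\Phi\ge0$, because this holds at both endpoints. Therefore
\[
\E_\mu\Phi(f)\ge0=\E\,\Phi(f_\rho).
\]
The terms involving $c_0,c_1,c_2$ agree on the two sides, and \eqref{eq-compare} follows.

If some atom has mass $\lambda$, the functions that are constant off this atom show that $\sigma_{p,q}(\mu)\le\sigma_{p,q}(\lambda)$. Monotonicity in $\lambda$ is the case where $\mu$ has two atoms. \qed

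\end{document}
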